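\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{High-girth cubic graphs have a common target of girth six,\\ but none of high girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\leftline{{\bf Keywords:} graph homomorphism, girth, random cubic graph, circular chromatic number}
\leftline{{\bf MSC:} 05C15, 05C80}

\begin{abstract}
Ne\v set\v ril conjectured that for every $k$ some graph of girth at least $k$ receives a homomorphism from all cubic graphs of sufficiently high girth. We disprove this. Once $k$ exceeds an absolute constant, every graph of girth $k$ to which a random $n$-vertex cubic graph is homomorphic has at least $n^{1-O(1/k)}$ vertices.

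The conjecture was known for $k\le4$, and we prove it for $k=5$ and $k=6$. The first of these cases is a weak form of Ne\v set\v ril's Pentagon Problem. The target can be chosen to have no $4$-cycles and arbitrarily large odd girth.

We also show that almost all cubic graphs have circular chromatic number greater than $17/7$. The previous bound was $7/3$, and a positive answer to the Pentagon Problem would rule out any bound beyond $5/2$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple unless we say otherwise. A \emph{homomorphism} from $G$ to $H$ is a map $V(G)\to V(H)$ that takes edges to edges, and we write $G\to H$ if there is one. The \emph{girth} of a graph is the least length of a cycle in it. A graph is \emph{cubic} if all its degrees are $3$, and \emph{subcubic} if they are at most $3$. A \emph{random cubic graph} is chosen uniformly from the cubic graphs on $\{1,\dots,n\}$, with $n$ even. It has a property \emph{a.a.s.} if the probability tends to $1$ as $n\to\infty$.

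Call a graph $H$ a \emph{bound} if there is an integer $g$ such that $G\to H$ for all cubic graphs $G$ of girth at least $g$. Such graphs $G$ look like trees locally, so one may hope for very sparse bounds. The triangle is a bound by Brooks' theorem, and the following is also known.
\begin{itemize}
\item The Clebsch graph, which has girth $4$, is a bound (DeVos and \v S\'amal \cite{DS}).
\item For every odd $\ell\ge3$ there is a graph without odd cycles of length at most $\ell$ that receives a homomorphism from every subcubic graph without such cycles (H\"aggkvist and Hell \cite{HH}; see also \cite{DMN}).
\item The cycle $C_7$ is not a bound (Hatami \cite{Hat}, following work on longer odd cycles in \cite{KNS,WW}).
\end{itemize}
Two conjectures of Ne\v set\v ril predict that short even cycles can be avoided as well.

\begin{conjecture}[Pentagon Conjecture \cite{Nes}]\label{pentagon}
The cycle $C_5$ is a bound.
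\end{conjecture}

\begin{conjecture}[Ne\v set\v ril, see {\cite[Conjecture 1.8]{DS}}]\label{sparse}
For every $k$ there is a bound of girth at least $k$.
\end{conjecture}

The results above give Conjecture~\ref{sparse} for $k\le4$, and Conjecture~\ref{pentagon} would give it for $k=5$. Our first theorem shows that it is false in general.

\begin{theorem}\label{no}
There is an absolute constant $k_0>802$ such that a random cubic graph $G$ on $n$ vertices a.a.s.\ has the following property: if $k\ge k_0$, the graph $H$ has girth at least $k$, and $G\to H$, then
$$|V(H)|\ge \tfrac1{200}\,n^{1-802/k}.$$
In particular, no graph of girth at least $k_0$ is a bound.
\end{theorem}

The last sentence follows because, for fixed $g$, the probability that $G$ has girth at least $g$ tends to a positive limit \cite{Wor}. The exponent is optimal apart from the constant $802$ (Remark~\ref{tight}).

The closest earlier result is due to Cs\'oka and Vidny\'anszky \cite{CV}. They proved that for each $r$ there is a girth beyond which no $r$-regular graph receives a factor of i.i.d.\ homomorphism from the cubic tree. Like them, we play an entropy estimate against the fact that random cubic graphs are far from bipartite. Their girth requirement, however, grows with the degree of the target, and Conjecture~\ref{sparse} permits targets whose degrees are irregular and enormous compared with $k$. The point of Theorem~\ref{no} is that it assumes nothing about these degrees.

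Our second theorem shows that the conjecture does hold beyond the range known so far: the $4$-cycles can be eliminated from any bound.

\begin{theorem}\label{yes}
There is an absolute constant $g_0$ with the following property. For every graph $K$ there is a graph $H$ without $4$-cycles such that $H\to K$, and every subcubic graph of girth at least $g_0$ that is homomorphic to $K$ is also homomorphic to $H$.
\end{theorem}

Taking for $K$ the graph of H\"aggkvist and Hell, we obtain the following.

\begin{corollary}
For every $\ell$ there is a bound with no $4$-cycle and no odd cycle of length at most $\ell$. In particular, Conjecture~\ref{sparse} holds for $k\le6$.
\end{corollary}

If $K$ is the Clebsch graph, we get instead a bound of girth at least $5$ that is itself homomorphic to the bound of \cite{DS}.

The graph $H$ is a subgraph of a polarity graph \cite{ERS}, and we find the homomorphisms by counting them. Conlon, Fox, Sudakov and Zhao \cite{CFSZ} studied the counting of a fixed graph in large hosts without $4$-cycles, and noted that cubic graphs seem to lie beyond their methods. Our host is more special than theirs, but it stays fixed while the cubic graph becomes arbitrarily large.

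We do not settle Conjecture~\ref{pentagon}, but we show that it leaves little room. The \emph{circular chromatic number} $\chi_c(G)$ is at most $a/b$ if and only if the vertices can be colored by $\ZZ_a$ so that the colors of adjacent vertices differ by one of $b,b+1,\dots,a-b$; see \cite{Zhu}. Conjecture~\ref{pentagon} says that $\chi_c\le5/2$ for cubic graphs of high girth, and Hatami's theorem says that $7/3$ cannot replace $5/2$. Finding the best constant is a problem raised in \cite{Hat} and \cite{DS}.

\begin{theorem}\label{circ}
A random cubic graph a.a.s.\ has circular chromatic number greater than $17/7=2.428\ldots$ Hence so do some cubic graphs of arbitrarily high girth.
\end{theorem}

For comparison, nonrigorous calculations from statistical physics predict that random cubic graphs are homomorphic to $C_5$ \cite{SGZ}.

We close the introduction with the question left open by the first two theorems.

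\begin{problem}
What is the largest girth of a bound? Is it $6$?
\end{problem}

\section{The Proof for High Girth}

In this section we prove Theorem~\ref{no}. Put $\eps=1/200$.

\paragraph{Proof outline:}
A counting argument shows that a random cubic graph cannot be divided into many classes of comparable sizes with few adjacent pairs of classes. The fibers of a homomorphism to a graph of high girth have few adjacent pairs, but their sizes may vary wildly. We therefore take a smallest set of vertices of $H$ whose preimage has at least $\eps n$ vertices, and grow trees from it. By expansion, the preimages of the trees cover nearly all of $G$. As $G$ is far from bipartite, the edges between different trees are used often. Together with the minimality of our set, this forces the preimages to be balanced.

\medskip
We begin with the properties of $G$ that we need. For counting we use the pairing model \cite{Wor}: each vertex has three points, and the $3n$ points are matched uniformly at random. The resulting multigraph is simple with probability bounded away from $0$, and conditioned on this it is a random cubic graph.

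\begin{lemma}\label{random}
There is a constant $m_0\ge2^{40}$ such that a random cubic graph $G$ a.a.s.\ is connected and has the following properties.
\begin{enumerate}[(1)]
\item Every $2$-coloring of $V(G)$ has more than $8\eps n$ monochromatic edges.
\item If $X\subseteq V(G)$ and $|X|\ge\eps n$, then fewer than $\eps n$ vertices are at distance more than $100$ from $X$.
\item Let $m_0\le m\le n$. Let $V_1,\dots,V_m$ be disjoint, possibly empty, sets of size at most $nm^{-0.9}$ that cover all but at most $2\eps n$ vertices. Then more than $\min\{m^{1.05},n/100\}$ pairs $i<j$ have an edge between $V_i$ and $V_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Friedman's theorem \cite{Fri,Bor}, a.a.s.\ all adjacency eigenvalues other than the first have absolute value at most $2\sqrt2+0.001<2.83$. Then $G$ is connected, and each $2$-coloring has at least $(3-2.83)n/4>8\eps n$ monochromatic edges. The number of walks of length $100$ from $X$ to $Y$ is at least
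$$3^{100}|X||Y|/n-2.83^{100}\sqrt{|X||Y|}.$$
This is positive if $|X|,|Y|\ge\eps n$, since $(2.83/3)^{100}<\eps$. So (2) holds.

Part (3) is a finite form of the edge--vertex entropy inequality (see \cite{BS}). Fix $m$. There are at most $(2m)^n$ choices of the sets $V_i$, and at most $(m^2)^{n/100}$ choices of a set $J$ of at most $\min\{m^{1.05},n/100\}$ pairs of indices. Call a pair of points \emph{allowed} if both lie in one set $V_i$, or they lie in two sets whose indices form a pair of $J$. The number $N$ of allowed pairs satisfies
$$N\le(m+m^{1.05})(3nm^{-0.9})^2\le18n^2m^{-0.75}.$$
If our choices witness a failure of (3), the pairing contains at least $t=\lceil1.47n\rceil$ allowed pairs, because at most $6\eps n$ edges meet an uncovered vertex. Any $t$ disjoint pairs all appear with probability
$$\frac1{(3n-1)(3n-3)\cdots(3n-2t+1)}\le\frac1{t!}.$$
So for large $m$ the probability of having $t$ allowed pairs is at most
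$$N^t/(t!)^2\le(e^2N/t^2)^t\le(62m^{-0.75})^{1.47n}.$$
Multiplying by the number of choices gives $(2\cdot62^{1.47}m^{-0.0825})^n$. This is at most $2^{-n}$ if $m_0$ is large enough, and we may sum over $m\le n$.
\end{proof}

For the rest of the section, $G$ is a cubic graph with these properties. Let $k\ge k_0=802m_0+1$, and let $f$ be a homomorphism from $G$ to a graph $H$ of girth at least $k$. Put $h=\lfloor(k-1)/802\rfloor$, so that $h\ge m_0$. The \emph{mass} of a set $A\subseteq V(H)$ is $\mu(A)=|f^{-1}(A)|/n$. Let $m$ be the least size of a set of mass at least $\eps$. Clearly $m\le\min\{n,|V(H)|\}$.

For a nonempty set $A\subseteq V(H)$ and an integer $s\le200$, let $B_s(A)$ be the set of vertices within distance $s$ of $A$. Breadth-first search from $A$ gives a spanning forest of $H[B_s(A)]$, with one tree of depth at most $s$ rooted at each vertex of $A$. We call these trees \emph{cells}, and the remaining edges of $H[B_s(A)]$ \emph{links}.

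\begin{lemma}\label{cells}
There are at most $2|A|^{1+1/h}$ links. If moreover $\mu(B_s(A))\ge1-\eps$, then
$$|A|>2h\qquad\text{and}\qquad m\le2|A|^{1+1/h}.$$
\end{lemma}

\begin{proof}
Contracting the cells turns the links into the edges of a multigraph $H'$ on $A$. A cycle of length $j\ge1$ in $H'$ yields a cycle of length at most $(2s+1)j\le401j$ in $H$. Hence $H'$ is simple and has girth greater than $2h$. If it had more than $2|A|^{1+1/h}$ edges, it would have a subgraph of minimum degree greater than $|A|^{1/h}+1$. A ball of radius $h$ in that subgraph would have more than $|A|$ vertices, which is impossible.

Suppose now that $\mu(B_s(A))\ge1-\eps$. Then at most $3\eps n$ edges of $G$ have an end mapped outside $B_s(A)$. If $|A|\le2h$, then $H'$ is a forest, and so is $H[B_s(A)]$. A proper $2$-coloring of this forest, extended arbitrarily to $H$ and pulled back to $G$, contradicts Lemma~\ref{random}(1).

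Finally, form a set $D$ by choosing one end of each link. Properly $2$-color each cell, color the rest of $H$ arbitrarily, and pull back to $G$. Every monochromatic edge has an end mapped into $D$ or outside $B_s(A)$. Thus $8\eps<3\mu(D)+3\eps$, so $\mu(D)>\eps$ and $m\le|D|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{no}]
Choose $A$ with $|A|=m$ and $\mu(A)\ge\eps$. Homomorphisms do not increase distances, so Lemma~\ref{random}(2) gives $\mu(B_{100}(A))\ge1-\eps$. By Lemma~\ref{cells}, $m>2h\ge m_0$. In particular $2\le m^{1/40}$, and we also have $1/h\le1/40$.

Consider the cells of $B_{100}(A)$. Call a cell \emph{large} if its mass exceeds $m^{-0.9}$, and let $A'$ be the set of roots of the large cells. Then $|A'|\le m^{0.9}$. Suppose that the large cells have total mass at least $\eps$. Applying Lemma~\ref{random}(2) to their preimage gives $\mu(B_{200}(A'))\ge1-\eps$. Lemma~\ref{cells} for $A'$ now gives
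$$m\le2m^{0.9(1+1/h)}<m,$$
a contradiction.

So the other cells have total mass at least $1-2\eps$. Their preimages, together with some empty sets, satisfy the hypothesis of Lemma~\ref{random}(3). The number of adjacent pairs among them is at most the number of links, which is at most $2m^{1+1/h}\le m^{1.05}$. It follows that $2m^{1+1/h}>n/100$. Since $h+1\ge k/802$, we conclude that
$$|V(H)|\ge m>(n/200)^{1-1/(h+1)}\ge\tfrac1{200}\,n^{1-802/k}.\qedhere$$
\end{proof}

\begin{remark}\label{tight}
Every $n$-vertex cubic graph of girth at least $k\ge3$ is homomorphic to a graph of girth at least $k$ with $O_k(n^{1-1/(k+1)})$ vertices. Indeed, identifying two vertices at distance at least $k$ creates no cycle shorter than $k$. Put $t=\lceil n^{1/(k+1)}\rceil$, and keep identifying such pairs in which each vertex represents at most $t$ original vertices. All degrees stay at most $6t$. When the process stops, at most $n/t$ vertices represent more than $t$ original vertices, and there are at most $(6t)^k$ others.
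\end{remark}

\section{The Proof for Girth Six}

In this section we prove Theorem~\ref{yes}. We start by constructing $H$.

Let $I=V(K)\times\{1,\dots,10\}$, and let $q>2|I|$ be a prime, to be chosen in terms of $K$ alone. Take disjoint sets $T_i\subseteq\FF_q$, $i\in I$, of size $\lfloor q/|I|\rfloor$, and put $\Omega_i=T_i\times\FF_q$. Call two elements $(a,b)$ and $(a',b')$ of $\FF_q^2$ \emph{incident} if
$$b+b'=aa'.$$
The vertex set of $H$ is $\bigcup_i\Omega_i$. Vertices $x\in\Omega_i$ and $y\in\Omega_j$ are adjacent if they are incident and the first coordinates of $i$ and $j$ are adjacent in $K$. Thus $H\to K$. Given distinct elements $(a,b)$ and $(a',b')$, exactly one element is incident with both if $a\ne a'$, and none is if $a=a'$. So $H$ has no $4$-cycle.

Throughout the section, $C$ denotes a number that depends only on $K$ and may increase from one occurrence to the next. It never depends on $q$ or $G$. For example, $|\Omega_i|\ge q^2/C$.

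Let $G$ be a subcubic graph with $G\to K$. Color $G$ greedily with $10$ colors so that vertices at distance $1$ or $2$ have different colors. The homomorphism and the coloring assign an element $i\in I$ to each vertex $v$, and we write $\Omega_v=\Omega_i$. Note that \emph{distinct neighbors of a vertex have disjoint sets}. Choose $x_v\in\Omega_v$ uniformly and independently for all $v$. It suffices to show that, with positive probability, $x_u$ and $x_v$ are incident for every edge $uv$.

Let $W(x,y)=q$ if $x$ and $y$ are incident, and $W(x,y)=0$ otherwise. For every $x$ and $i$, the average of $W(x,y)$ over $y\in\Omega_i$ is exactly $1$. Put $F=W-1$, and define the \emph{weight} of a subgraph $S$ of $G$ by
$$w(S)=\E\prod_{uv\in E(S)}F(x_u,x_v).$$

\paragraph{Proof outline:}
We cannot place the vertices one at a time, because two neighbors of a vertex already determine its image. Instead we expand the probability of success in terms of weights, and show that weights decay exponentially. For this we find in $S$ a sparse network of long paths that has linearly more edges than vertices. The Cauchy--Schwarz inequality separates the network from the rest of $S$. The rest costs only a small power of $q$, while each independent cycle of the network gains a factor of about $q^{-1/2}$.

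\begin{lemma}\label{decay}
There are absolute constants $g_0$ and $c>0$ such that, if $G$ has girth at least $g_0$, then every connected subgraph $S$ of $G$ with at least one edge satisfies
$$|w(S)|\le(Cq^{-c})^{|V(S)|}.$$
\end{lemma}

We postpone the proof of the lemma and first deduce the theorem. The induction is Dobrushin's argument for polymer models \cite{Dob}.

\begin{proof}[Proof of Theorem~\ref{yes}]
Choose $q$ so that $Cq^{-c}\le1/32$ in Lemma~\ref{decay}. For $X\subseteq V(G)$ put
$$Z(X)=\E\prod_{uv\in E(G[X])}W(x_u,x_v),$$
so that $Z(\emptyset)=1$. We prove by induction on $|X|$ that $Z(X)\ge\frac12Z(X-v)>0$ for all $v\in X$.

Substitute $W=1+F$, expand the product as a sum over sets of edges, and group the terms by the component containing $v$. This gives
$$Z(X)=Z(X-v)+\sum_Sw(S)\,Z(X\setminus V(S)),$$
where $S$ runs over the connected subgraphs of $G[X]$ that contain $v$ and have an edge. At most $8^s$ of these have $s$ vertices, since a search from $v$ recovers $S$ from the set of edges used at each vertex. For such an $S$, the induction hypothesis gives $0<Z(X\setminus V(S))\le2^{s-1}Z(X-v)$. Hence
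$$Z(X)\ge\Bigl(1-\sum_{s\ge2}8^s32^{-s}2^{s-1}\Bigr)Z(X-v)=\tfrac34Z(X-v).$$
Therefore $Z(V(G))>0$, and $G\to H$.
\end{proof}

\subsection*{The network}

The next lemma supplies the network mentioned in the outline.

\begin{lemma}\label{network}
There are absolute constants $L\ge8$ and $\gamma>0$ such that every $n$-vertex cubic graph of girth greater than $2L+4$ contains a family $\mathcal P$ of paths of length $L$ with the following properties.
\begin{enumerate}[(1)]
\item Two paths of $\mathcal P$ either are at distance at least $5$, or have a common end and no other common vertex.
\item The set $B$ of ends of the paths satisfies $|\mathcal P|-|B|\ge\gamma n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be large, $p=2^{-2L/3}$ and $\Lambda=2^{L-1}p$. Mark each vertex independently with probability $p$. A \emph{candidate} is a path of length $L$ with both ends marked. There are $\frac32n2^{L-1}$ paths of length $L$, so the expected number of candidates is $\frac32pn\Lambda$. A \emph{port} is a vertex together with an incident edge, so a path has a port at each end. A candidate $P$ is \emph{good} if each of its two ports belongs to at most $1.1\Lambda$ candidates, and every candidate within distance $4$ of $P$ has an end in common with $P$.

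Condition on a given path $P$ being a candidate. By the girth assumption, the number of other candidates at a given port of $P$ is binomial with parameters $2^{L-1}-1$ and $p$. By Chebyshev's inequality, the first condition fails with probability $O(1/\Lambda)$. There are $O(L^22^L)$ paths of length $L$ within distance $4$ of $P$. Each of them that has no end in common with $P$ is a candidate with probability $p^2$, so the second condition fails with probability $O(L^22^{-L/3})$. Thus the expected number of good candidates is $(\frac32-o(1))pn\Lambda$ as $L\to\infty$, uniformly in the graph.

The good candidates are the edges of a simple graph on the set of ports, of maximum degree at most $1.1\Lambda$. Let $\mathcal P$ be a largest matching in this graph. By Vizing's theorem it contains at least a $1/(1.1\Lambda+1)$ fraction of the good candidates. As $1.5/1.1>4/3$, we can fix $L$ so that $\E|\mathcal P|\ge\frac43pn$. Since $\E|B|\le pn$, some outcome satisfies (2) with $\gamma=p/3$.

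Two paths of $\mathcal P$ within distance $4$ have a common end. They leave it by different edges, so by the girth assumption they do not meet again. This proves (1).
\end{proof}

\subsection*{Bounding the weights}

Fix $L$ and $\gamma$ as in Lemma~\ref{network}, and an integer $g_0\ge\max\{2L+5,4/\gamma\}$. Let $S$ be as in Lemma~\ref{decay}. If $S$ has a vertex of degree $1$, averaging over that vertex shows that $w(S)=0$. So assume that $S$ has minimum degree at least $2$, and let $d$ be its number of vertices of degree $2$.

We make $S$ cubic by the construction of \cite[Lemma 2.1]{DS}. Take a $d$-regular graph of girth at least $g_0$, which exists by \cite{ES}. Replace each of its vertices by a copy of $S$, attaching the $d$ incident edges to the $d$ vertices of degree $2$. The result is a cubic graph $S^*$ of girth at least $g_0$. Call the edges inside the copies \emph{old} and the others \emph{new}. The new edges form a matching.

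Each vertex of $S^*$ inherits its set $\Omega_v$ from $S$ and gets its own independent variable $x_v$. Put $F_e=F$ for old edges and $F_e=1$ for new ones, and let
$$w^*=\E\prod_{e=uv\in E(S^*)}F_e(x_u,x_v),\qquad n=|V(S^*)|.$$
Then $w^*=w(S)^{n/|V(S)|}$, so it suffices to show that $|w^*|\le(Cq^{-c})^n$.

Let $\rho(x,x')=q$ if $x=x'$, and $\rho(x,x')=1$ otherwise. All $L^2$ spaces below carry the uniform probability measure.

\begin{observation}\label{basic}
Let $e=uv$ and $e'=u'v$ be distinct edges of $S^*$. Let $x,x'\in\Omega_u$ and $z\in\Omega_{u'}$, and let $y$ be uniform in $\Omega_v$.
\begin{enumerate}[(1)]
\item $|F_e|\le q$ and $\E_y|F_e(x,y)|\le2$.
\item $\E_y|F_e(x,y)F_{e'}(z,y)|\le C$.
\item $\E_y|F_e(x,y)F_e(x',y)|\le C\rho(x,x')$.
\item For a path of length between $2$ and $L$, with any fixed values at its ends, the average of the product of $|F_e|$ along the path is at most $C$.
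\item The operator $L^2(\Omega_v)\to L^2(\Omega_u)$ with kernel $F_e$ has norm at most $Cq^{-1/2}$ if $e$ is old, and norm $1$ if $e$ is new.
\end{enumerate}
\end{observation}

\begin{proof}
Part (1) follows from $-1\le F\le q-1$ and $|F|\le W+1$. If $x\ne z$, at most one $y$ is incident with both, and so
$$\E_y\,(W(x,y)+1)(W(z,y)+1)\le3+q^2/|\Omega_v|\le C.$$
This proves (2) when both edges are old, since $\Omega_u$ and $\Omega_{u'}$ are then disjoint. It also proves (3) when $e$ is old and $x\ne x'$. The other cases of (2) and (3) follow from (1). For (4), average out the last interior vertex using (2), and then the others in reverse order using (1).

For (5), regard $F$ as a symmetric matrix indexed by $\FF_q^2$. The $(x,x')$ entry of $F^2$ is $q^2(t-1)$, where $t$ is the number of elements incident with both $x$ and $x'$. Hence $F^2=q^3\,\mathrm{Id}-q^2M$, where $M$ is block diagonal with all-ones blocks. As $M$ is positive semidefinite, $F$ has norm at most $q^{3/2}$. For an old edge our operator is a submatrix of $F$ divided by $|\Omega_v|=|\Omega_u|$, which gives the claim. For a new edge it is the averaging operator.
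\end{proof}

The Cauchy--Schwarz inequality will produce two copies of the network, glued along their outside neighbors. A gluing of this kind also appears in the connectors of \cite{CFSZ}. The next lemma estimates the contribution of one doubled path.

\begin{lemma}\label{thread}
Let $v_0v_1\dots v_L$ be a path in $S^*$, and write $F_i=F_{v_{i-1}v_i}$. For $0<i<L$, let $D_i$ be a real function on $\Omega_{v_i}^2$ with $|D_i|\le C\rho$. Fix $x_0,x_0'\in\Omega_{v_0}$ and $x_L,x_L'\in\Omega_{v_L}$, and put
$$T=\E\,\prod_{i=1}^{L}F_i(x_{i-1},x_i)F_i(x'_{i-1},x'_i)\prod_{i=1}^{L-1}D_i(x_i,x'_i),$$
where $x_i,x_i'\in\Omega_{v_i}$ are uniform and independent for $0<i<L$. Then
$$|T|\le Cq^{-1}\rho(x_0,x_0')\,\rho(x_L,x_L').$$
\end{lemma}

\begin{proof}
For $J\subseteq\{1,\dots,L-1\}$, let $T_J$ be the contribution of the event that $J$ is exactly the set of interior indices with $x_i=x_i'$. As $L$ is an absolute constant, it suffices to bound each $T_J$.

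{\bf Case 1. $J=\emptyset$:}
Let $M_i$ be the operator on $L^2(\Omega_{v_i}^2)$ that multiplies by $D_i$ off the diagonal and by $0$ on it. Its norm is at most $C$. We have
$$T_\emptyset=\bigl\langle\alpha,\;M_1(F_2\otimes F_2)M_2\cdots(F_{L-1}\otimes F_{L-1})M_{L-1}\,\beta\bigr\rangle,$$
where $\alpha(y,y')=F_1(x_0,y)F_1(x_0',y')$ and $\beta(y,y')=F_L(y,x_L)F_L(y',x_L')$. By Observation~\ref{basic}(1), both $\alpha$ and $\beta$ have norm at most $2q$. Since $L\ge8$ and the new edges form a matching, at least three of $F_2,\dots,F_{L-1}$ belong to old edges. For each of these, $F_i\otimes F_i$ has norm at most $C/q$, and for new edges it has norm $1$. So $|T_\emptyset|\le Cq^2q^{-3}$.

{\bf Case 2. $J\ne\emptyset$:}
Replace every factor by its absolute value. For $i\notin J$, bound $|D_i|$ by $C$ and then drop the condition $x_i\ne x_i'$. For $i\in J$ we have $|D_i|\le Cq$, while $x_i=x_i'$ has probability at most $C/q^2$. So we may identify $x_i'$ with $x_i$ for all $i\in J$ and delete all the factors $D_i$, in exchange for a factor $Cq^{-|J|}$.

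The indices in $J$ divide the primed path into two end segments and $|J|-1$ inner segments. Hold the unprimed variables fixed and average over the remaining primed ones. Each inner segment contributes at most $Cq$, by Observation~\ref{basic}(1) if it has length $1$ and by (4) otherwise. The first end segment contributes at most $C$, unless it is the single factor $|F_1(x_0',x_1)|$, which we then keep. We treat the last end segment in the same way.

Now average over $x_2,\dots,x_{L-2}$. By (4) this gives at most $C$, whatever the values of $x_1$ and $x_{L-1}$. By (1) or (3), the average over $x_1$ is then at most $C\rho(x_0,x_0')$, and the average over $x_{L-1}$ is at most $C\rho(x_L,x_L')$. Altogether,
$$|T_J|\le Cq^{-|J|}q^{|J|-1}\rho(x_0,x_0')\,\rho(x_L,x_L').\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{decay}]
Apply Lemma~\ref{network} to $S^*$, and let the subgraph $U$ be the union of the paths of $\mathcal P$. Let $N$ be the set of vertices outside $U$ that have a neighbor in $U$, and let $R$ be the set of all remaining vertices.

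Two vertices of $U$ within distance $4$ in $S^*$ are joined in $U$ by a path of length at most $2L$. Since the girth exceeds $2L+4$, they cannot also be joined by a path of length at most $4$ that avoids the edges of $U$. As $S^*$ has no triangles or $4$-cycles, it follows that
\begin{itemize}
\item $U$ is an induced subgraph, and each vertex of $N$ has exactly one neighbor in $U$;
\item $N$ is independent, and each vertex of $R$ has at most one neighbor in $N$.
\end{itemize}
So every edge meets exactly one of $V(U)$ and $R$. Therefore $w^*=\E[\Phi\Psi]$, where $\Phi$ and $\Psi$ are the following functions of $(x_v)_{v\in N}$:
$$\Phi=\E_{(x_v)_{v\in V(U)}}\prod_{e\text{ meets }V(U)}F_e,\qquad
\Psi=\E_{(x_v)_{v\in R}}\prod_{e\text{ meets }R}F_e.$$

We first bound $\Psi$. Every vertex of $S^*[R]$ has degree at least $2$, so every component contains a cycle, and there are at most $n/g_0$ components. Order each component so that every vertex but the first has an earlier neighbor. Take absolute values, bound one factor at the first vertex by $q$, and average out the vertices in this order. When its turn comes, each vertex occurs in at most two remaining factors. By Observation~\ref{basic}(1) and (2), the average of their product may be replaced by $C$. Hence, for all values of its arguments,
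\begin{equation}\label{psi}
|\Psi|\le C^nq^{n/g_0}.
\end{equation}

Next we expand $\E\Phi^2$, using two independent variables $x_v,x_v'$ for each $v\in V(U)$. Averaging over $N$ leaves one factor
$$\E_y\,F_e(x_v,y)F_e(x_v',y)$$
for each edge $e$ from a vertex $v$ of $U$ to $N$. By Observation~\ref{basic}(3), its absolute value is at most $C\rho(x_v,x_v')$. An interior vertex of a path of $\mathcal P$ lies on no other path and has exactly one such factor. So once the variables on $B$ are fixed, the averages over the interiors of the paths factorize, and Lemma~\ref{thread} applies to each of them.

Each path thus contributes a factor $C/q$, and each $v\in B$ is left with one factor $C\rho(x_v,x_v')$ for each of its three edges. Since $\E\rho(x_v,x_v')^3\le1+q^3/|\Omega_v|\le Cq$, we obtain
\begin{equation}\label{phi}
\E\Phi^2\le C^nq^{|B|-|\mathcal P|}\le C^nq^{-\gamma n}.
\end{equation}
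By \eqref{psi}, \eqref{phi} and the Cauchy--Schwarz inequality,
$$|w^*|\le C^nq^{n/g_0-\gamma n/2}\le(Cq^{-\gamma/4})^n.$$
This proves the lemma with $c=\gamma/4$.
\end{proof}

\section{Circular Colorings}

It remains to prove Theorem~\ref{circ}. The expected number of colorings is exponentially large, so we count only colorings in a normal form. The normal form uses tight edges, a standard tool for circular colorings that goes back to Guichard \cite{Gui}.

Let $\omega=1/\sqrt3$. Let $A$ be the matrix indexed by $\ZZ_{17}$ with $A_{ij}=\omega$ if $i-j=\pm1$, $A_{ij}=1$ if $i-j=\pm6$, and $A_{ij}=0$ otherwise. The count will come down to one inequality.

\begin{lemma}\label{ineq}
Every vector $z=(z_i)_{i\in\ZZ_{17}}$ with positive entries satisfies
$$z^{\mathsf T}Az\le0.186\Bigl(\sum_iz_i^2/z_{i-1}\Bigr)^2.$$
\end{lemma}

\begin{proof}
By homogeneity we may assume $\sum z_i=1$. Then $\sum z_i^2/z_{i-1}=1+\eta$, where $\eta=\sum(z_i-z_{i-1})^2/z_{i-1}$. Put $\theta_l=2\pi l/17$ and $\hat z_l=\sum_jz_je^{\sqrt{-1}\,j\theta_l}$. By the Cauchy--Schwarz inequality,
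$$(2-2\cos\theta_l)\,|\hat z_l|^2\le\Bigl(\sum_i|z_i-z_{i-1}|\Bigr)^2\le\eta.$$
The eigenvalues of $A$ are $\lambda_l=2\omega\cos\theta_l+2\cos6\theta_l$. Apart from $\lambda_0<3.155$, they are positive only for $l=\pm2,\pm3,\pm6$. For these values, $\lambda_l/(2-2\cos\theta_l)$ is less than $0.59$, $2.15$ and $0.25$ respectively. Hence
$$z^{\mathsf T}Az=\frac1{17}\sum_l\lambda_l|\hat z_l|^2\le\frac{3.155+6\eta}{17}\le0.186\,(1+\eta)^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{circ}]
Fix a root vertex $o$. Suppose that $G$ is connected and has a coloring $\varphi:V(G)\to\ZZ_{17}$ in which the colors of adjacent vertices differ by $7$, $8$, $9$ or $10$. Call a neighbor $u$ of $v$ a \emph{predecessor} of $v$ if $\varphi(v)-\varphi(u)=7$.

Let $X$ be the set of vertices reachable from $o$ by paths in which each vertex is a predecessor of the next. If $X\ne V(G)$, each edge $uv$ with $u\in X$ and $v\notin X$ has $\varphi(v)-\varphi(u)\in\{8,9,10\}$. Subtract a constant from all colors outside $X$ so that the least of these differences becomes $7$. The coloring stays valid and $X$ grows. So we may assume that every vertex other than $o$ has a predecessor.

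Now multiply all colors by $5$. The differences along edges become $\pm1$ and $\pm6$, and the predecessors of $v$ are its neighbors of color $\varphi(v)-1$.

In the pairing model, a \emph{certificate} consists of a map $\varphi$ from the vertices to $\ZZ_{17}$ and a selected point at each vertex $v\ne o$, which must be paired with a point of a vertex of color $\varphi(v)-1$. Two selected points are never paired together. The \emph{value} of a certificate is the product of $A_{\varphi(u)\varphi(v)}$ over the edges $uv$ that contain no selected point. Let $Y$ be the total value of all certificates.

For the coloring above, the total value over all selections factorizes over the vertices. A vertex $v\ne o$ with $j\in\{1,2,3\}$ predecessors contributes $j\omega^{j-1}\ge1$, and $o$ contributes at least $\omega^3$. So $Y\ge\omega^3$ whenever $G$ is connected and $\chi_c(G)\le17/7$. It therefore suffices to show that $\E Y\to0$.

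Fix the color $i_0$ of $o$ and the number $n_i$ of other vertices of each color $i$. There are only polynomially many such choices. The colors and selected points can be chosen in $3^{n-1}(n-1)!/\prod n_i!$ ways. The number $s_i$ of unselected points of color $i$ is $2n_i$, plus $3$ if $i=i_0$. Put $t_i=s_i-n_{i+1}$, which we may assume to be nonnegative. The selected points can be paired in $\prod s_i!/t_i!$ ways, leaving $t_i$ points of color $i$, and $\sum t_i=2M$ with $M=n/2+1$.

The total value of the pairings of these remaining points is $\prod t_i!$ times the coefficient of $\prod z_i^{t_i}$ in $(z^{\mathsf T}Az/2)^M/M!$. So for every positive vector $z$, our choice of $i_0$ and $(n_i)$ contributes to $\E Y$ at most
\begin{equation}\label{count}
\frac{3^{n-1}(n-1)!}{(3n-1)!!}\cdot\frac{(z^{\mathsf T}Az/2)^M}{M!}\cdot\prod_i\frac{s_i!}{n_i!\,z_i^{t_i}}.
\end{equation}

Let $p_i=(n_i+1)/(n+16)$, so that $\sum p_i=1$, and choose
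$$z_i=\prod_{j\ge0}p_{i-j}^{\,2^{-j-1}}.$$
Then $z_i^2/z_{i-1}=p_i$, so $z^{\mathsf T}Az\le0.186$ by Lemma~\ref{ineq}. Also $z_i\ge1/(n+16)$ and $\prod z_i^{t_i}=z_{i_0}^3\prod p_i^{n_i}$. By Stirling's formula, $s_i!/n_i!\le n^{O(1)}(4n_i/e)^{n_i}$, so the last product in \eqref{count} is at most $n^{O(1)}(4n/e)^n$. Thus \eqref{count} is at most
$$n^{O(1)}\,\frac{3^n(n/e)^n}{(3n/e)^{3n/2}}\cdot\frac{0.186^{n/2}}{(n/e)^{n/2}}\cdot(4n/e)^n
=n^{O(1)}\Bigl(\frac{16}3\cdot0.186\Bigr)^{n/2}=n^{O(1)}\,0.992^{n/2}.$$
Hence $\E Y\to0$, as required.
\end{proof}

\end{document}
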